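\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Dynamics of Monotone Fields of Finite Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n\ge2$, which Orlicz conditions $\Phi(K)\in L^1_{\loc}$ on the distortion of a monotone vector field force uniqueness of the integral curve through each noncritical point. For the reduced distortion the necessary and sufficient condition is $\int^\infty t^{-2}\log\Phi(t)\,dt=\infty$. For the outer distortion it is $\int^\infty t^{-2}\log\log\Phi(t)\,dt=\infty$.
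\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview}
Throughout, $\Omega$ is a domain in $\R^n$, $n\ge2$, and a \emph{field} is a continuous mapping $f\in W^{1,1}_{\loc}(\Omega,\R^n)$. The initial value problem
\begin{equation}\label{IVP}
\dot x(t)=f\big(x(t)\big),\qquad x(0)=x_0\in\Omega
\end{equation}
always has a local solution. We say that $f$ has the \emph{uniqueness property} if, for every $x_0$ with $f(x_0)\ne0$, any two solutions of \eqref{IVP} agree near $t=0$. Critical points have to be excluded, as the field $x/\sqrt{|x|}$ shows. We are concerned with \emph{monotone} fields, those for which
\[
\Delta_f(a,b):=\Big\langle f(a)-f(b),\frac{a-b}{|a-b|}\Big\rangle\ge0,\qquad a\ne b.
\]
Monotonicity gives uniqueness backward in time, and forward uniqueness for almost every $x_0$ \cite{Ce}. The theory of Sobolev fields with bounded divergence \cite{DL,CC} also deals with almost every initial point.

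Iwaniec, Kovalev and Onninen \cite{IKO} discovered that a bound on the distortion can give uniqueness at \emph{every} noncritical point. Their main result \cite[Theorem 1.7]{IKO} establishes the uniqueness property for the reduced quasiconformal mappings of the entire plane,
\begin{equation}\label{planar}
|f_{\bar z}|\le\frac{K-1}{K+1}\,\re f_z,\qquad K\ge1\text{ a constant}.
\end{equation}
In $\R^n$ they prove it for $\delta$-monotone fields, $\Delta_f(a,b)\ge\delta|f(a)-f(b)|$, see \cite[Theorem 1.4]{IKO}. Both proofs rest on quasisymmetry and therefore on bounded distortion. Our aim is to let the distortion be unbounded, and to find exactly how large it may be.

Write $Sf=\frac12(Df+Df^T)$ and $J_f=\det Df$. Matrices carry the operator norm.

\begin{definition}
Let $K\colon\Omega\to[1,\infty)$ be measurable. A field $f$ has \emph{reduced distortion} $K$ if for almost every $x$
\begin{equation}\label{red}
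|Sf(x)|\le K(x)\,\langle Df(x)\xi,\xi\rangle\qquad\text{for all unit vectors }\xi.
\end{equation}
It has \emph{outer distortion} $K$ if for almost every $x$
\begin{equation}\label{out}
|Df(x)|^n\le K(x)\,J_f(x).
\end{equation}
\end{definition}

A field satisfying \eqref{red} is monotone on every ball in $\Omega$. In the plane the eigenvalues of $Sf$ are $\re f_z\pm|f_{\bar z}|$, so \eqref{red} is precisely \eqref{planar} with a variable $K$. Nonconstant $\delta$-monotone mappings are quasiconformal \cite{Ko}, and hence satisfy \eqref{red} with a constant $K$.

By a \emph{Young function} we mean a convex, strictly increasing $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.

\begin{theorem}\label{ThRed}\textnormal{\textsc{(Reduced Distortion)}}
Let $n\ge2$ and let $\Phi$ be a Young function. If
\begin{equation}\label{log}
\int^\infty\frac{\log\Phi(t)}{t^2}\,dt=\infty,
\end{equation}
then every field with reduced distortion $K$ such that $\Phi(K)\in L^1_{\loc}(\Omega)$ has the uniqueness property. If the integral converges, then some such field on $\R^n$ does not have it.
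\end{theorem}

For instance, $\exp\big(K/\log(e+K)\big)\in L^1_{\loc}$ suffices. Condition \eqref{log} is familiar from the theory of mappings of finite distortion \cite{KKMOZ} and of the degenerate Beltrami equation \cite{RSY}. It also occurs in the uniqueness theorem of Ambrosio, Nicolussi Golo and Serra Cassano \cite{ANS}. There, however, $\Phi$ is applied to $|Df|$, which rules out even the field $e_1+x/\sqrt{|x|}$.

The next class in the hierarchy of \cite{IKO} consists of the monotone fields with control of the ordinary distortion only. One might expect \eqref{log} to govern this class too. In fact the threshold is one exponential higher.

\begin{theorem}\label{ThOut}\textnormal{\textsc{(Outer Distortion)}}
Let $n\ge2$ and let $\Phi$ be a Young function. If
\begin{equation}\label{loglog}
\int^\infty\frac{\log\log\Phi(t)}{t^2}\,dt=\infty,
\end{equation}
then every monotone field with outer distortion $K$ such that $\Phi(K)\in L^1_{\loc}(\Omega)$ has the uniqueness property. If the integral converges, then there is such a field, a homeomorphism of $\R^n$ of class $W^{1,n}_{\loc}$, for which the integral curves issuing from one noncritical point reach every point of an $(n-1)$-dimensional disk.
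\end{theorem}

Thus uniqueness holds if $\exp\exp(\beta K)\in L^1_{\loc}$ for some $\beta>0$. It can fail when $\exp\exp(K^{p})\in L^1_{\loc}$ with $0<p<1$, and in particular for exponentially integrable distortion. We do not address fields that are not locally monotone.

The global description of the trajectories in \cite{IKO} carries over as follows.

\begin{corollary}
Let $f\colon\R^n\to\R^n$ satisfy the hypotheses of the uniqueness part of either theorem, and let $\langle f(x),x\rangle>0$ for $x\ne0$. Then each $x_0\neq0$ lies on exactly one maximal integral curve in $\R^n\setminus\{0\}$. Along this curve $|x(t)|$ increases strictly from $0$ to $\infty$.
\end{corollary}

Indeed, $\frac{d}{dt}|x|^2=2\langle f(x),x\rangle$ has a positive lower bound on each compact annulus. So the curve leaves the annulus in both time directions.

Let us indicate the ideas of the proofs. The speed $|\dot x|$ is nondecreasing along a trajectory of a monotone field. As in \cite{IKO}, we show that trajectories can separate only at the expense of an increase in speed. Suppose that $K\le M$ off a set which is negligible at the scales involved. Under \eqref{red}, separation from distance $d^2$ to distance $d$ costs about $M^{-1}\log(1/d)$. We see this by mollification, and keep the errors small by following a sequence of continua of trajectories.

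Under \eqref{out} the field may be close to a fast rotation, and the separation is controlled only by the variation of the velocity. This variation may grow by a fixed multiple of the gain in speed at each dyadic scale, so the cost drops to $M^{-1}$. The loss of $\log(1/d)$ accounts for the second logarithm in \eqref{loglog}. A construction based on Riesz products shows that the loss really occurs. Our dyadic refinement follows the scheme of Kovalev and Onninen \cite{KO} for the variation of reduced quasiconformal mappings on lines. Lacunary perturbations of the identity also appear in that paper.

\section{Background}
The letters $C$ and $c$, as well as the symbol $O$, involve positive constants depending only on $n$. We write $x=(x_1,x')$ with $x'\in\R^{n-1}$, and $\osc_Eg=\diam g(E)$.

\subsection{Monotone fields}
A monotone field $g$ satisfies $Sg\ge0$, and hence $|Sg|\le\Div g\le n|Sg|$, almost everywhere. If $S$ is a positive definite matrix and $Y$ is skew, then
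\begin{equation}\label{det}
\det(S+Y)\ge\big(1+|S^{-1/2}YS^{-1/2}|^2\big)\det S\ge\Big(1+\frac{Y_{21}^2}{S_{11}S_{22}}\Big)\det S.
\end{equation}
By continuity, $J_g\ge\det Sg\ge0$.

In the next two lemmas $B$ is a ball of radius $r$, and $g$ is a monotone field in a neighborhood of the closures of the balls that appear. The first lemma is standard; compare \cite{AA}.

\begin{lemma}
We have
\begin{gather}
\int_BJ_g\le C(\osc_Bg)^n,\qquad\int_B|Dg|\le Cr^{n-1}\osc_Bg,\label{BV}\\
\osc_Bg\le Cr^{1-n}\int_{3B\setminus2B}|Dg|.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
For $s>0$ the map $g(z)+sz$ is injective. The area formula gives $\int_B\det(Dg+sI)\le C(\osc_Bg+sr)^n$, and the first inequality follows as $s\to0$. All singular values of $Dg+sI$ are at least $s$, and the largest is at least $|Dg|$. Hence $s^{n-1}|Dg|\le\det(Dg+sI)$, and $s=r^{-1}\osc_Bg$ gives the second inequality.

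Let $p$ be the mean of $g$ on $3B\setminus2B$, and let $x\in B$, $g(x)\ne p$. For $z$ in a fixed proportion of this annulus, the angle between $z-x$ and $g(x)-p$ is at most $\pi/3$. For these $z$ monotonicity yields $|g(z)-p|\ge\frac12|g(x)-p|$. Now \eqref{osc} follows from the Poincar\'e inequality on the annulus.
\end{proof}

Korn's inequality fails in $L^1$ \cite{Or}, but it does hold for monotone fields.

\begin{lemma}\label{Korn}
There is a skew matrix $R$ such that
\[
\int_B|Dg-R|+r^{n-1}\osc_{\frac13B}\big(g(z)-Rz\big)\le C\int_B\Div g.
\]
\end{lemma}

\begin{proof}
Since $g(z)-Rz$ is monotone, by \eqref{osc} it suffices to bound the first term. We begin with the weaker estimate that has $3B$ on the right. Let $B$ be the unit ball, let $x\in B$, and put $q(z)=\langle g(z)-g(x),z-x\rangle\ge0$. By the divergence theorem,
\[
\Big|\int_Bq(z)z\,dz\Big|\le\int_{B(x,2)}q=\int_0^2s\int_{B(x,s)}\Div g\;ds\le2\int_{3B}\Div g.
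\]
Expanding $q$, we find $\int_Bq(z)z\,dz=-c_ng(x)-Xx+\text{const}$, where $c_n>0$ and $X\xi=\int_B\langle g(z),\xi\rangle z\,dz$. Integration by parts gives $\langle X\xi,\xi\rangle=\frac12\int_B(1-|z|^2)\langle Dg\,\xi,\xi\rangle$. So the symmetric part of $X$ is bounded by $\int_B\Div g$. Consequently $\osc_B(g(z)-Rz)\le C\int_{3B}\Div g$ for some skew $R$. By \eqref{BV}, $\int_B|Dg-R|\le C\int_{3B}\Div g$.

The enlargement is removed by the usual chaining argument, as in \cite{IN}. Cover $B$ by balls $B_i$, each with radius one tenth of the distance from its center to $\partial B$, so that the $6B_i$ have bounded overlap. Let $R_i$ be the matrix just found for $2B_i$. If $B_i$ meets $B_j$, then $|B_i|\,|R_i-R_j|\le C\int_{6B_i\cup6B_j}\Div g$. Fix $B_0$ containing the center of $B$. Join each $B_j$ to $B_0$ by a chain of distinct balls that meet the segment between the centers of $B_j$ and $B$. If $B_i$ belongs to this chain, then $B_j\subset CB_i$. Changing the order of summation,
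\[
\int_B|Dg-R_0|\le\sum_j\Big(\int_{B_j}|Dg-R_j|+|B_j|\,|R_j-R_0|\Big)\le C\sum_i\int_{6B_i}\Div g.
\]
The last sum is at most $C\int_B\Div g$.
\end{proof}

\subsection{Normalization}\label{SecNorm}
Let $f(x_0)\ne0$. Our hypotheses are preserved when $f$ is replaced by $|f(x_0)|^{-1}\mathcal O^Tf(x_0+\rho\mathcal Ox)$, with $\rho>0$ and a rotation $\mathcal O$. Until the end of Section~\ref{SecOut} we may therefore assume that $f$ is monotone in a neighborhood of the closure of $\mathbb B=B(0,20)$, that
\[
|f-e_1|\le\tfrac1{100}\ \text{ in }\mathbb B,\qquad\int_{\mathbb B}\Phi(K)<\infty,
\]
and that \eqref{red} or \eqref{out} holds. A \emph{trajectory} will mean a solution $x\colon[-2,2]\to\R^n$ with $x(0)=0$. It stays in $B(0,3)$, and every local solution extends to one.

By monotonicity the distance between two solutions is nondecreasing. Applying this to $x(t+h)$ and $x(t)$, we see that $|\dot x|$ is nondecreasing. To prove uniqueness it is enough to show that all trajectories have the same value at $t=1$.

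Put $G=K^{1-1/n}J_f^{1/n}$. Under \eqref{red} we have $|Sf|^n\le K^{n-1}\det Sf$, so $|Sf|\le G$. Under \eqref{out} we even have $|Df|\le G$. The set of large distortion enters our estimates only through
\[
\tau(M)=\int_{\mathbb B\cap\{K>M\}}G,\qquad M\ge1.
\]
Recall that $\Phi(t)/t$ is nondecreasing, and that $\int_{\mathbb B}J_f\le C$ by \eqref{BV}. H\"older's inequality gives
\begin{equation}\label{tail}
\tau(M)\le C\Big(\int_{\mathbb B\cap\{K>M\}}K\Big)^{1-1/n}\le C_f\Big(\frac M{\Phi(M)}\Big)^{1/2}\qquad\text{if }\Phi(M)\ge M,
\end{equation}
with $C_f$ independent of $M$.

\subsection{Oscillation along a trajectory}
Let $\omega(z,r)=\osc_{B(z,r)}f$.

\begin{lemma}\label{LeOsc}
If $0<r\le1$ and $\tau(M)\le r^n$, then every trajectory satisfies
\[
\int_{-2}^2\omega\big(x(t),r\big)^n\,dt\le CM^nr.
\]
\end{lemma}

\begin{proof}
Let $s$ run over the numbers $3\cdot2^ir\le6$, $i\ge0$, and let $u_s(t)$ be the mean of $\Div f$ on $B(x(t),s)$. On the largest of these balls the mean of $|Df|$ is at most $C$, by \eqref{BV}. Comparing the matrices of Lemma~\ref{Korn} on consecutive balls and using \eqref{osc}, we obtain
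\[
\omega(x(t),r)\le Cr\Big(1+\sum_su_s(t)\Big).
\]
Since $\Div f\le nG$,
\[
u_s(t)\le\frac{CM}{s}\Big(\int_{B(x(t),s)}J_f\Big)^{1/n}+C\Big(\frac rs\Big)^n.
\]
A trajectory spends time at most $3s$ in any ball of radius $s$. By Fubini's theorem $\|u_s\|_{L^n(-2,2)}\le CMs^{1/n-1}$. It remains to sum over $s$.
\end{proof}

\section{Reduced distortion, proof of uniqueness in Theorem \ref{ThRed}}
In this section $f$ satisfies \eqref{red}.

\begin{lemma}\label{LeMol}
Let $0<r\le\delta\le\frac1{10}$ and $\tau(M)\le r^{2n}$. Suppose that two trajectories satisfy $|x(a)-y(a)|\le r$ and $|x(b)-y(b)|\ge\delta$, where $0\le a<b\le1$. Then
\[
|\dot x(b)|-|\dot x(a)|\ge\frac{\log(\delta/r)-C}{2M}-\omega\big(x(a),3r\big)-\omega\big(x(b),2\delta\big).
\]
\end{lemma}

\begin{proof}
Let $f_\epsilon$ be the convolution of $f$ with a nonnegative mollifier of radius $\epsilon=r^2$. Averaging \eqref{red} gives, for all unit vectors $\xi$,
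\begin{equation}\label{mol}
|Sf_\epsilon|\le M\langle Df_\epsilon\,\xi,\xi\rangle+C\epsilon^{-n}\tau(M)\le M\langle Df_\epsilon\,\xi,\xi\rangle+C.
\end{equation}
Averaging $\langle f(p+\epsilon z)-f(q),p+\epsilon z-q\rangle\ge0$ gives $\langle f_\epsilon(p)-f(q),p-q\rangle\ge-\epsilon/50$.

Let $X,Y$ be the integral curves of $f_\epsilon$ with $X(b)=x(b)$ and $Y(b)=y(b)$. Then $\frac d{dt}|X-x|^2\ge-\epsilon$, so $|X(a)-x(a)|\le r$. Likewise $|Y(a)-y(a)|\le r$. The segment from $X(a)$ to $Y(a)$ thus has length at most $3r$ and lies within $2r$ of $x(a)$.

The flow $\psi$ of $f_\epsilon$ from time $a$ to time $b$ takes this segment to a curve from $x(b)$ to $y(b)$. Consider the part of the curve before it first reaches distance $\delta$ from $x(b)$. It has length at least $\delta$. Hence there is an integral curve $Z$ of $f_\epsilon$ with
\[
|Z(a)-x(a)|\le2r,\qquad|Z(b)-x(b)|\le\delta,\qquad|D\psi(Z(a))|\ge\delta/(3r).
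\]
For $\xi=\dot Z/|\dot Z|$ we have $\langle Df_\epsilon(Z)\xi,\xi\rangle=\frac d{dt}\log|\dot Z|\ge0$. The variational equation and \eqref{mol} yield
\[
\log\frac\delta{3r}\le\int_a^b|Sf_\epsilon(Z)|\,dt\le M\log\frac{|\dot Z(b)|}{|\dot Z(a)|}+C\le2M\big(|\dot Z(b)|-|\dot Z(a)|\big)+C.
\]
Finally, $|\dot Z(a)-\dot x(a)|\le\omega(x(a),3r)$ and $|\dot Z(b)-\dot x(b)|\le\omega(x(b),2\delta)$.
\end{proof}

To make the two oscillations small, we need trajectories whose separation is slow enough to leave some freedom in the choice of $a$ and $b$. We find them by counting. For $0\le t\le1$ let $F_t$ be the set of values of all trajectories at time $t$. Kneser's theorem \cite[Ch.~II, Theorem 4.1]{Ha} asserts that $F_t$ is a continuum, that is, compact and connected. For $s\le t$ the map $\pi_s\colon x(t)\mapsto x(s)$ is well defined and $1$-Lipschitz on $F_t$.

\begin{lemma}\label{LeStep}
Let $d>0$ be sufficiently small, depending only on $n$. Suppose that $1\le M\le\log^2(1/d)$ and $\tau(M)\le d^{2n(n+5)}$. If $E\subset F_t$ is a continuum with $\diam E\ge d$, then there are $a<t$ and a continuum $E'\subset F_a$ such that
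\[
\diam E'\ge d^{n+5},\qquad\max_{E'}|f|\le\max_E|f|-\frac{\log(1/d)}{2M}.
\]
\end{lemma}

\begin{proof}
Put $r=d^{n+5}$ and $\delta=d^{n+3}$. The distance between two trajectories is a $\frac1{50}$-Lipschitz function of time that vanishes at $0$. The same is true of $\diam\pi_s(E)$. Choose $t'<t$ with $\diam\pi_{t'}(E)=d^{n+4}$. Then $\pi_{t'}(E)$ is covered by $Cd^{-n}$ sets of diameter at most $r$. Being connected, $E$ contains at least $d^{-n-1}$ points with mutual distances at least $d^{n+2}$. So there are trajectories with $x(t),y(t)\in E$ and
\[
|x(t)-y(t)|\ge d^{n+2},\qquad|x(t')-y(t')|\le r.
\]
They satisfy the hypotheses of Lemma~\ref{LeMol} for all
\[
a\in[t'-d^{n+4},t'],\qquad b\in[t-d^{n+2},t].
\]
By Lemma~\ref{LeOsc} we can choose $a$ and $b$ in these intervals so that $\omega(x(a),3r)$ and $\omega(x(b),2\delta)$ are at most $CMd^{1/n}$.

The continuum $\pi_a(E)$ has diameter at least $\frac12d^{n+4}>2r$. Let $E'$ be the component of $\pi_a(E)\cap\overline B(x(a),r)$ that contains $x(a)$. It reaches the boundary of the ball, so $\diam E'\ge r$. Moreover,
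\[
\max_{E'}|f|\le|\dot x(a)|+CMd^{1/n}\le|\dot x(b)|-\frac{2\log(1/d)-C}{2M}+CMd^{1/n}.
\]
Since $|\dot x(b)|\le|\dot x(t)|\le\max_E|f|$ and $M\le\log^2(1/d)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{ThRed}]
Define $d_j$ and $M_j$ by
\[
\log(1/d_j)=(n+5)^j,\qquad\Phi(M_j)=d_j^{-5n(n+5)}.
\]
The integral in \eqref{log} over $[M_j,M_{j+1}]$ is at most $CM_j^{-1}\log(1/d_j)$. Therefore $\sum_jM_j^{-1}\log(1/d_j)=\infty$. Call $j$ good if $M_j\le\log^2(1/d_j)$. The remaining indices contribute a finite amount, so the sum over good $j$ diverges. By \eqref{tail}, Lemma~\ref{LeStep} applies to $d_j$ and $M_j$ for all large good $j$.

Suppose $F_1$ is not a point. Start with $E_j=F_1$ for some large $j$. Put $E_{j+1}=E_j'$ when $j$ is good, and $E_{j+1}=E_j$ otherwise. Then $\diam E_j\ge d_j$ at every step, and $\max_{E_j}|f|\to-\infty$. This is absurd.
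\end{proof}

\section{Estimates on thin ellipsoids}
In this section and the next two, $f$ satisfies \eqref{out}. Our substitute for quasisymmetry is an estimate on ellipsoids aligned with a chord of a trajectory. The choice of their eccentricity gives the correct power of the distortion.

\begin{lemma}\label{LePole}
Let $g$ be a monotone field near $\overline B(0,2)$, and let $B$ be the unit ball. Then
\[
\int_B\Div g\le2\int_B(\Div g-\partial_1g_1)+C\big(g_1(2e_1)-g_1(-2e_1)\big).
\]
\end{lemma}

\begin{proof}
We may assume $g(0)=0$, so that $\langle g(z),z\rangle\ge0$. For $z\in\partial B$ and $\sigma=\operatorname{sign}z_1$, monotonicity gives
\[
2\sigma g_1(z)\le\langle g(z),z\rangle+\langle g(2\sigma e_1),2\sigma e_1-z\rangle.
\]
Multiply by $|z_1|\le1$ and integrate over $\partial B$. By symmetry and the divergence theorem,
\[
2\int_B\partial_1g_1\le\int_B\Div g+C\big(g_1(2e_1)-g_1(-2e_1)\big),
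\]
which is the claim.
\end{proof}

From now on fix a trajectory $x$, and write $v=\dot x$. For $|t|\le\frac32$ and $0<h\le\frac1{32}$ put
\begin{equation}\label{ab}
\begin{gathered}
a=\Delta_f\big(x(t+16h),x(t-16h)\big)+h^2,\\
b=|v(t+h)-v(t-h)|,\qquad\omega=\omega\big(x(t),20h\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{LeEll}
There is $C_0=C_0(n)\ge2$ with the following property. If
\[
\lambda\ge C_0\sqrt M,\qquad C_0\lambda\omega\le1,\qquad\lambda^n\tau(M)\le h^{n+1},
\]
then
\begin{equation}\label{second}
|v(t+h)-2v(t)+v(t-h)|\le C\big(\lambda a+\sqrt M\,b/\lambda\big),
\end{equation}
and
\begin{equation}\label{sep}
\big\langle f(y)-f(x(t)),\,y-x(t)\big\rangle\le Ch\,(a+b/\lambda)\qquad\text{if }|y-x(t)|\le h/\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $C_0$. Choose orthonormal coordinates in which $x(t\pm16h)=\pm2re_1$. Then $7h\le r\le9h$. Define the monotone field
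\[
g(z)=Lf(rLz),\qquad L=\diag(1,\lambda^{-1},\dots,\lambda^{-1}).
\]
Note that $g_1(2e_1)-g_1(-2e_1)=a-h^2$. Put $\epsilon=\sqrt M/\lambda\le1/C_0$. For a matrix $X$, let $X'$ denote its lower right $(n-1)\times(n-1)$ block.

Consider $X=Df$ at a point where $K\le M$. Let $(A,\beta)$ be its first column and $(A,\gamma)$ its first row. The symmetric part of $X$ is nonnegative, so $|\beta+\gamma|\le2\sqrt{A|X|}$. Expanding the determinant,
\[
|X|^n\le CM\big(A|X|+|\beta||\gamma|\big)|X|^{n-2}\le CM\big(A|X|+|\beta|^2\big)|X|^{n-2}.
\]
Hence $|X|\le C(MA+\sqrt M|\beta|)$. At the corresponding point, $(Dg)'=r\lambda^{-2}X'$ and $\partial_1g=r(A,\beta/\lambda)$. Thus $|(Dg)'|\le C\epsilon|\partial_1g|$ there. On the unit ball $B$, the points with $K>M$ contribute at most $r^{1-n}\lambda^{n-3}\tau(M)\le h^2$ to the integral of $|(Dg)'|$.

Let $R$ be the skew matrix of Lemma~\ref{Korn} for $g$ and $B$. Put $Q=\int_B\Div g$ and $P=|Re_1|$. We have shown that
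\[
\int_B|(Dg)'|\le C\epsilon(P+Q)+h^2.
\]
Lemma~\ref{LePole} gives $Q\le C(a+\epsilon P+\epsilon Q)$. Lemma~\ref{Korn} gives $|R'|\le C\int_B|(Dg)'|+CQ$. For large $C_0$ we conclude that
\begin{equation}\label{QR}
Q+|R'|\le C(a+\epsilon P),\qquad g(z)=g(0)+Rz+O(Q)\ \text{ in }\tfrac13B.
\end{equation}

Define $p(s)$, $|s|\le h$, by $x(t+s)=rLp(s)$. On $[t-16h,t+16h]$ the velocity differs from its mean $\frac r{8h}e_1$ by at most $\omega$. Therefore
\[
p_1(s)=\frac s{8h}+O(\omega),\qquad p_i(s)=O(\lambda\omega)\quad(i\ge2).
\]
For large $C_0$ it follows that $p(s)\in\frac13B$, $|p(0)|\le\frac1{100}$, and $p_1(h)-p_1(-h)\ge\frac15$. Now $g(p(s))=Lv(t+s)$ and $Re_1\perp e_1$. Looking at the last $n-1$ components of $g(p(h))-g(p(-h))$, we get $P/5\le b/\lambda+C(Q+|R'|)$. By \eqref{QR}, again for large $C_0$,
\begin{equation}\label{PQ}
P+Q\le C(a+b/\lambda).
\end{equation}

The vector $p(h)-2p(0)+p(-h)$ is bounded, and its first component is $O(\omega)=O(\epsilon)$. So the corresponding second difference of $g\circ p$ has first component $O(P+Q)$, and its other components are $O(\epsilon P+|R'|+Q)$. After applying $L^{-1}$, the left side of \eqref{second} is seen to be at most $C(\lambda a+\sqrt MP)$. Together with \eqref{PQ} this proves \eqref{second}.

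Finally, if $y=rLz$ is as in \eqref{sep}, then $|z-p(0)|\le\frac17$, so $z\in\frac13B$. The left side of \eqref{sep} equals $r\langle g(z)-g(p(0)),z-p(0)\rangle$. Since $R$ is skew, this is at most $CrQ$.
\end{proof}

\section{Variation of the velocity}
Let $k$ be an even integer, sufficiently large in terms of $n$, and assume
\begin{equation}\label{kM}
1\le M\le(\log_2k)^2,\qquad\tau(M)\le2^{-10nk}.
\end{equation}
For $5\le l\le2k$ let $a_l(t)$, $b_l(t)$, $\omega_l(t)$ be the quantities \eqref{ab} with $h=h_l=2^{-l}$. At all these scales Lemma~\ref{LeOsc} applies to $\omega_l$, and the last hypothesis of Lemma~\ref{LeEll} holds for every $\lambda\le2^k$.

\begin{lemma}\label{LeHol}
Put $\overline\omega_l=\sup_t\omega_l(t)$ and $\eta_l=(C_0^2\,l\sqrt M)^{-1}$. Then $\sum_{l=5}^{2k}\overline\omega_l\le CM^2$, and $\overline\omega_l\le\eta_l$ for $CM^2\le l\le2k$.
\end{lemma}

\begin{proof}
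This is the standard hole-filling argument. Fix $|z|\le3$ and let $\varphi(r)=\int_{B(z,r)}J_f$. For $2^{-2k}\le r\le1$ we have $\tau(M)\le r^n$. So \eqref{BV}, \eqref{osc} and H\"older's inequality give
\[
\varphi(r)\le C\omega(z,r)^n\le CM\big(\varphi(3r)-\varphi(r)\big)+Cr^n.
\]
Thus $\varphi(r)\le\theta\varphi(3r)+r^n$ with $\theta=CM/(CM+1)\ge\frac12$. Since $3^n\theta\ge4$, iteration gives $\varphi(r)\le Cr^{c/M}$. Inserting this in the display above, we get $\overline\omega_l\le CM2^{-cl/M}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{LeVar}
Let $I=[t',t'']\subset[0,1]$, $I_l=[t'-h_l,t''+h_l]$, and $m=|v(t'')|-|v(t')|$. Then
\begin{gather}
\sum_{l=5}^{2k}\frac1{h_l}\int_{I_l}a_l\,dt\le C(km+M^2),\label{suma}\\
\frac1{h_{2k}}\int_{I_{2k}}b_{2k}\,dt\le C\big(\sqrt M\,km+M^{4n}\big).\label{var}
\end{gather}
\end{lemma}

\begin{proof}
Observe that
\[
a_l(t)=\frac d{dt}\,|x(t+16h_l)-x(t-16h_l)|+h_l^2.
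\]
At the endpoints of $I_l$ the length of this chord, divided by $32h_l$, is within $\overline\omega_l$ of $|v(t')|$ and $|v(t'')|$, respectively. Hence $h_l^{-1}\int_{I_l}a_l\le C(m+\overline\omega_l+h_l)$, and \eqref{suma} follows from Lemma~\ref{LeHol}.

Put $V_l=h_l^{-1}\int_{I_l}b_l$, so that $V_5\le C$. For $l<2k$ let
\[
D_l(t)=|v(t+h_l)-v(t)|+|v(t)-v(t-h_l)|-b_l(t).
\]
The first two terms are $b_{l+1}(t\pm h_{l+1})$, and both intervals $I_l\pm h_{l+1}$ contain $I_{l+1}$. Therefore
\begin{equation}\label{rec}
V_{l+1}\le V_l+\frac1{h_l}\int_{I_l}D_l\,dt.
\end{equation}
Let $\sigma$ be the left side of \eqref{second} for $h=h_l$. The parallelogram law gives $D_l\le(b_l^2+\sigma^2)^{1/2}-b_l\le\min(\sigma,\sigma^2/b_l)$.

Suppose first that $\omega_l(t)\le\eta_l$. Then \eqref{second} holds for all $\lambda$ between $C_0\sqrt M$ and $C_0l\sqrt M$. Put
\[
\tilde a=a_l+\frac{b_l}{l^2\sqrt M},\qquad\lambda_*=\big(\sqrt M\,b_l/\tilde a\big)^{1/2}\le l\sqrt M.
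\]
If $\lambda_*\ge C_0\sqrt M$, the choice $\lambda=\lambda_*$ gives $\sigma^2\le C\sqrt M\,\tilde a\,b_l$. Otherwise $b_l\le C_0^2\sqrt M\,\tilde a$, and the choice $\lambda=C_0\sqrt M$ gives $\sigma\le C\sqrt M\,\tilde a$. In both cases
\[
D_l(t)\le C\sqrt M\,a_l(t)+Cl^{-2}b_l(t).
\]

If $\omega_l(t)>\eta_l$, then $l\le CM^2$ by Lemma~\ref{LeHol}, and $D_l\le2\omega_l\le2\eta_l^{1-n}\omega_l^n$. By Lemma~\ref{LeOsc} such $t$ contribute to \eqref{rec} an amount $\beta_l\le CM^n\eta_l^{1-n}$. Hence $\sum_l\beta_l\le CM^{4n}$. Altogether,
\[
V_{l+1}\le(1+Cl^{-2})V_l+\frac{C\sqrt M}{h_l}\int_{I_l}a_l\,dt+\beta_l.
\]
The product $\prod_l(1+Cl^{-2})$ converges, so \eqref{var} follows from \eqref{suma}.
\end{proof}

\section{Outer distortion, proof of uniqueness in Theorem \ref{ThOut}}\label{SecOut}
Let $y$ be a second trajectory, and put $d(t)=|x(t)-y(t)|$.

\begin{lemma}\label{LeCost}
Assume \eqref{kM}, with $k$ even and large. If $d(t')=2^{-2k}$ and $d(t'')=2^{-k}$, where $0\le t'<t''\le1$, then $|v(t'')|-|v(t')|\ge c/M$.
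\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{LeVar}, and take $\lambda=C_0\sqrt M$. For $k\le l\le3k/2$ choose $s_l\in I$ with $\lambda d(s_l)=h_l$. On $T_l=[s_{l+1},s_l]$ we have $h_l/2\le\lambda d\le h_l$. Since $k\ge CM^2$, Lemma~\ref{LeHol} gives $\lambda\overline\omega_l\le(C_0l)^{-1}$. So \eqref{sep} applies, and
\begin{equation}\label{log2}
\log2=\int_{T_l}\frac{\langle f(y)-f(x),y-x\rangle}{d^2}\,dt\le\frac C{h_l}\int_{T_l}\big(Ma_l+\sqrt M\,b_l\big)\,dt.
\end{equation}
Also $\dot d\le\overline\omega_l\le1/(4\lambda)$ on $T_l$, whence $|T_l|\ge2h_l$.

Let $k<l<3k/2-1$. Then the $h_l$-neighborhood of $T_l$ lies in $T_l^*=T_{l+1}\cup T_l\cup T_{l-1}$. By the triangle inequality, $b_l$ is bounded by a sum of $h_l/h_{2k}$ translates of $b_{2k}$, each shifted by less than $h_l$. Thus
\[
\frac1{h_l}\int_{T_l}b_l\,dt\le\frac1{h_{2k}}\int_{T_l^*}b_{2k}\,dt.
\]
The intervals $T_l^*\subset I$ have bounded overlap. Summing \eqref{log2} over $l$ and applying Lemma~\ref{LeVar}, we arrive at
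\[
k\le C\big(Mkm+M^{4n+1}\big).
\]
By \eqref{kM}, $CM^{4n+1}\le k/2$ for large $k$.
\end{proof}

Here and in the next section we use the identity
\begin{equation}\label{count}
\sum_j\frac1{M_j}=\int_0^\infty\#\{j\colon M_j\le t\}\,\frac{dt}{t^2},\qquad M_j>0.
\end{equation}

\begin{proof}[Proof of uniqueness in Theorem \ref{ThOut}]
Define $M_j$ by $\log_2\Phi(M_j)=30n2^j$. By \eqref{loglog} and \eqref{count}, $\sum1/M_j=\infty$. The series still diverges when restricted to the indices with $M_j\le j^2$. For all large $j$ of this kind, \eqref{tail} shows that $k=2^j$ and $M=M_j$ satisfy \eqref{kM}.

Suppose $d(1)>0$. For large $j$ choose $t_j\in(0,1)$ with $d(t_j)=2^{-2^j}$. These times decrease with $j$. For the indices just described, Lemma~\ref{LeCost} gives $|v(t_j)|-|v(t_{j+1})|\ge c/M_j$. This is impossible, because $|v|$ is nondecreasing and bounded.
\end{proof}

\section{Examples, proof of sharpness}

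\subsection{Sharpness of Theorem \ref{ThRed}}
Suppose the integral in \eqref{log} converges, and define $M_j$ by $\Phi(M_j)=e^{j/2}$. Then $\sum1/M_j<\infty$ by \eqref{count}. Fix $j_0$ with $M_{j_0}\ge1$. Let $\kappa=M_j$ on $(e^{-j-1},e^{-j}]$ for $j\ge j_0$, and $\kappa=1$ on $(e^{-j_0},\infty)$. Then $\Phi(\kappa)$, and hence $\kappa$, is integrable near $0$. Put
\[
\varphi(s)=\int_0^s\kappa(|r|)\,dr,\qquad f(x)=\big(1+x_1,\varphi(x_2),x_3,\dots,x_n\big).
\]
This field has reduced distortion $\kappa(|x_2|)$, and $f(0)=e_1$. Since $\varphi(r)\ge r\kappa(r)$, we have $\int_0^{e^{-j_0}}dr/\varphi(r)\le\sum1/M_j<\infty$. So the problem $\dot x_2=\varphi(x_2)$, $x_2(0)=0$, has a solution that is positive for $t>0$, besides the zero solution. Theorem~\ref{ThRed} is proved. \qed

\subsection{A periodic perturbation of the identity}
For Theorem~\ref{ThOut} we need monotone mappings of uniformly bounded distortion whose average stretching across an axis is much larger than along it. In this subsection points of $\R^n$ are written $te_1+y$ with $y\perp e_1$. Let $\Pi$ be the orthogonal projection onto $e_1^\perp$. Let $\mathcal J$ be the skew matrix with $\mathcal Je_1=e_2$, $\mathcal Je_2=-e_1$, and $\mathcal Je_i=0$ for $i\ge3$. We write $[u]$ for the mean of a $2\pi$-periodic function $u$.

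\begin{lemma}\label{LeCell}
Let $0<\epsilon\le\frac1{10}$ and let $m$ be a positive integer. There are a smooth map $H_m\colon\R^n\to\R^n$ and a complex function $Z=Z(t,|y|)$ with $W=\re Z>0$ and $|Z|\le2^m$, both $2\pi$-periodic in $t$, such that:
\begin{enumerate}
\item[(i)] $|H_m|\le C$, and $H_m=0$ for $|y|\ge\frac12$;
\item[(ii)] $I+DH_m=W\,e_1\otimes e_1+|Z|\,\Pi+(\im Z)\,\mathcal J+O(\epsilon W)$;
\item[(iii)] for $|y|\le4^{-m}$ we have $\Pi H_m=(T(t)-1)y+\beta(t)e_2$, where
\[
T>0,\qquad[T]\ge m\epsilon^2/10,\qquad|\beta|\le C,\qquad[\beta]=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Riesz products $W_\nu(t)=\prod_{\mu=1}^\nu(1+\epsilon\cos4^\mu t)$, with $W_0=1$. The frequencies of $W_{\nu-1}$ have modulus less than $4^\nu/3$. By the Leibniz rule, $|W_{\nu-1}^{(p)}|\le(4^\nu/3)^pW_{\nu-1}$ for all $p\ge0$. Hence
\[
U_\nu(t)=e^{i4^\nu t}\sum_{p=0}^\infty\frac{(-1)^pW_{\nu-1}^{(p)}(t)}{(i4^\nu)^{p+1}}
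\]
is a primitive of $W_{\nu-1}e^{i4^\nu t}$ with mean zero, and $|U_\nu|\le2\cdot4^{-\nu}W_{\nu-1}$. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $r=|y|$, define
\begin{gather*}
U(t,r)=\epsilon\sum_{\nu=1}^m\chi(4^\nu r)U_\nu(t),\qquad Z=1+\partial_tU,\\
H_m=(\re U-y_2\im Z)\,e_1+(\im U)\,e_2+(|Z|-1)\,y.
\end{gather*}
Clearly $|U|\le C$, and $U=0$ for $r\ge\frac12$.

For $r<\frac12$ let $\mu\le m$ be the largest index with $4^\mu r<2$. The cutoffs with $\nu<\mu$ equal $1$, so
\[
W=W_{\mu-1}\big(1+\epsilon\chi(4^\mu r)\cos4^\mu t\big)\ge\tfrac12W_{\mu-1},\qquad|Z|\le2^\mu.
\]
This gives (i). Only the term $\nu=\mu$ contributes to derivatives in $r$, and $W_{\nu-1}\le2^{\mu-\nu}W_{\mu-1}$ for $\nu\le\mu$. Therefore
\[
|\partial_rU|+r|\partial_rZ|\le C\epsilon W,\qquad r|\partial_tZ|\le C\epsilon r\sum_{\nu\le\mu}4^\nu W_{\nu-1}\le C\epsilon W.
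\]
Now (ii) follows by differentiating $H_m$.

In (iii) we have $T=|Z(\cdot,0)|$ and $\beta=\im U(\cdot,0)$. Only the bound for $[T]$ needs proof. We use M.~Riesz's argument for the $L\log L$ theorem on conjugate functions \cite[Ch.~VII]{Zy}. At $r=0$ the function $Z$ is a polynomial in $e^{it}$ with constant term $1$ and real part $W_m>0$. By the mean value property $[Z\log Z]=0$, and so
\[
[W_m\log W_m]\le[W_m\log|Z|]=[\im Z\cdot\arg Z]\le\tfrac\pi2[T].
\]
Expanding the Riesz product shows that $[W_m\cos4^\nu t]=\epsilon/2$ and $[W_m\cos^24^\nu t]=\frac12$ for $1\le\nu\le m$. Since $\log(1+u)\ge u-\frac23u^2$ for $|u|\le\frac1{10}$, we get $[W_m\log W_m]\ge m\epsilon^2/6$. Hence $[T]\ge m\epsilon^2/(3\pi)$.
\end{proof}

\subsection{Sharpness of Theorem \ref{ThOut}}
Suppose the integral in \eqref{loglog} converges. Fix $\epsilon=\epsilon(n)$ so that the error in (ii) has norm at most $W/2$. We shall place rescaled copies of the $H_m$ along the $x_1$-axis, in thin tubes accumulating at the origin.

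\medskip\noindent{\bf Step 1. Construction.}
Put
\[
\ell_j=\exp\big(-(5/4)^j\big),\qquad m_j=\big\lfloor\tfrac1{20}(5/4)^j\big\rfloor,
\]
so that $4^{m_j}\le\ell_j^{-1/10}$. Define $M_j$ by $\Phi(M_j)=\ell_j^{-1/2}$. By \eqref{count}, $\sum1/M_j<\infty$. With a constant $C_*=C_*(n)$ to be determined in Step 2, let
\[
K_j=\min_{1\le i\le j}2^{j-i}\min(M_i/C_*,\,i^2).
\]
Then $K_j\le K_{j+1}\le2K_j$, $K_j\le j^2$, $C_*K_j\le M_j$, and $\sum1/K_j<\infty$. From now on $j\ge j_0$, where $j_0$ is sufficiently large. In particular $K_j\ge1$.

Let $\kappa=K_j$ on $(\ell_{j+1},\ell_j]$ and $\kappa=K_{j_0}$ on $(\ell_{j_0},\infty)$. Put $\varphi(r)=\int_0^r\kappa$. Since $\ell_{j+1}\le\ell_j/4$, we have $\kappa(r)\le\varphi(r)/r\le5\kappa(r)$. Define
\[
f_0(x)=\Big(1+2x_1,\ 2\varphi(|x'|)\frac{x'}{|x'|}\Big),
\]
extended continuously to $x'=0$. Then $Df_0=\diag(2,2N)$, where $N$ is symmetric with eigenvalues between $\kappa(|x'|)$ and $5\kappa(|x'|)$.

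Let $A=6400/\epsilon^2$ and $s_j=\sum_{i\ge j}A/K_i$. We may assume $s_{j_0}\le\frac14$. Choose smooth $\zeta_j\colon\R\to[0,1]$, supported in $(s_{j+1},s_j)$ and equal to $1$ on the middle half of this interval, with $|\zeta_j'|\le CK_j$. The field is
\[
f(x)=f_0(x)+\sum_{j\ge j_0}\zeta_j(x_1)\,\ell_j\,\Lambda_jH_{m_j}\Big(\frac{\Lambda_jx}{\ell_j}\Big),\qquad\Lambda_j=\diag\big(1,\sqrt{K_j},\dots,\sqrt{K_j}\big).
\]
The $j$th term is smooth and is supported in the tube $s_{j+1}<x_1<s_j$, $|x'|\le\ell_j$. It is bounded by $Cj\ell_j$, and its derivative by $Cj^2\ell_j^{-1/20}$. So the series converges uniformly and in $W^{1,n}$. As $\kappa^n$ is integrable near $0$, the map $f$ is a field of class $W^{1,n}_{\loc}$. Also $f(0)=e_1$.

\medskip\noindent{\bf Step 2. Monotonicity and distortion.}
Consider a point of the $j$th tube with $x'\ne0$, and drop the index $j$. Put
\[
X=\Lambda^{-1}Df\,\Lambda^{-1},\qquad q=\kappa(|x'|)/K\ge1,\qquad w=1+\zeta W,\qquad\theta=q+\zeta|Z|\ge w.
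\]
By (i) and (ii),
\[
X=\diag\Big(2+\zeta(W-1),\ \frac{2N}K+\zeta(|Z|-1)I\Big)+\zeta(\im Z)\mathcal J+\mathcal E,
\]
where $|\mathcal E|\le\frac12\zeta W+CK\ell\le\frac12w$. Thus $|X|\le C\theta$, and the symmetric part of $X$ lies between $\frac12\diag(w,\theta I)$ and $11\diag(w,\theta I)$. The $(2,1)$ entry of its skew part is within $w/2$ of $\zeta\im Z$. Using \eqref{det} and $w^2\le w\theta$, we obtain
\[
\det X\ge c\,\theta^{n-2}\big(w\theta+\zeta^2(\im Z)^2\big)\ge c\,\theta^{n-2}\big(q+\zeta^2|Z|^2\big)\ge c\,\theta^n/q.
\]
Since $|Df|\le K|X|$ and $J_f=K^{n-1}\det X$, it follows that
\[
|Df|^n\le C_*\kappa(|x'|)\,J_f,\qquad Sf\ge\tfrac12I,
\]
with $C_*\ge1$ depending only on $n$. Outside the tubes $f=f_0$, and the same inequalities hold there once $C_*$ is large enough.

The second inequality gives $\Delta_f(a,b)\ge\frac12|a-b|$. So $f$ is a monotone homeomorphism of $\R^n$. The function $\Phi(C_*\kappa(|x'|))$ is locally integrable, because $\sum_j\ell_j^{n-1}\Phi(M_j)<\infty$.

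\medskip\noindent{\bf Step 3. Nonuniqueness.}
In the slab $0\le x_1\le\frac14$ we have $\frac12\le f_1\le2$. Integral curves there are therefore graphs $x'=u(s)$ over $s=x_1$. Put $\rho_j=\ell_j^{5/4}$.

\smallskip\noindent{\bf Claim.}
\emph{If $|u(s_j)|\le\rho_j$, then $|u|\le2\rho_j$ on $[s_{j+1},s_j]$ and $|u(s_{j+1})|\le\rho_{j+1}$.}

\smallskip
Follow the curve backward from $s_j$ for as long as $s\ge s_{j+1}$ and $|u|\le3\rho_j$. Since $3\rho_j\sqrt K/\ell\le4^{-m}$, property (iii) applies. It gives
\[
\frac{du}{ds}=p(s)u+F(s)e_2,\qquad p\ge\tfrac12K\zeta(s)T(s/\ell),\qquad F=\frac{\ell\sqrt K\,\zeta(s)\beta(s/\ell)}{1+2s+O(\ell)}.
\]
Here we used $\varphi(|u|)\ge K|u|$; where $u=0$ the value of $p$ is immaterial. The function $\beta$ has a primitive bounded by $C$, and $\zeta(s)/(1+2s)$ has total variation at most $C$. Dropping the term $O(\ell)$ changes $F$ by $O(j\ell^2)$. Integration by parts then yields
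\[
\Big|\int_s^{s_j}F\Big|\le\gamma:=Cj\ell^2.
\]

Put $\tilde u=u+e_2\int_s^{s_j}F$. Then $d\tilde u/ds=pu$ and $|\tilde u-u|\le\gamma$. Consequently $\frac d{ds}|\tilde u|\ge\frac12p|\tilde u|$ wherever $|\tilde u|\ge2\gamma$. It follows that
\[
|u(s)|\le3\gamma+\rho_j\exp\Big(-\frac K4\int_s^{s_j}\zeta(\sigma)T(\sigma/\ell)\,d\sigma\Big).
\]
In particular $|u|\le2\rho_j$, so this estimate persists down to $s=s_{j+1}$.

The set where $\zeta=1$ contains whole periods of $T(\sigma/\ell)$ of total length at least $A/(4K)$. At $s=s_{j+1}$ the exponential is therefore at most
\[
\exp(-Am\epsilon^2/160)=e^{-40m}\le\ell.
\]
Thus $|u(s_{j+1})|\le Cj\ell_j^2\le\ell_j^{25/16}=\rho_{j+1}$, and the Claim is proved.

Now start from any point of the disk $x_1=s_{j_0}$, $|x'|\le\rho_{j_0}$. By induction on $j$, the backward integral curve tends to the origin. It arrives in finite time, since $f_1\ge\frac12$. So every point of the disk is reached by an integral curve issuing from $0$, although $f(0)=e_1$. This completes the proof of Theorem~\ref{ThOut}. \qed

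\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. \textbf{230} (1999), 259--316.

\bibitem{ANS} L. Ambrosio, S. Nicolussi Golo, and F. Serra Cassano, \emph{Classical flows of vector fields with exponential or sub-exponential summability}, arXiv:2208.01381.

\bibitem{CC} L. Caravenna and G. Crippa, \emph{A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation}, arXiv:1812.06817.

\bibitem{Ce} A. Cellina, \emph{On uniqueness almost everywhere for monotonic differential inclusions}, Nonlinear Anal. \textbf{25} (1995), 899--903.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Ha} P. Hartman, \emph{Ordinary differential equations}, Wiley, New York, 1964.

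\bibitem{IKO} T. Iwaniec, L. V. Kovalev, and J. Onninen, \emph{Dynamics of quasiconformal fields}, arXiv:0811.4217.

\bibitem{IN} T. Iwaniec and C. A. Nolder, \emph{Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 267--282.

\bibitem{KKMOZ} J. Kauhanen, P. Koskela, J. Mal\'y, J. Onninen, and X. Zhong, \emph{Mappings of finite distortion: sharp Orlicz-conditions}, Rev. Mat. Iberoamericana \textbf{19} (2003), 857--872.

\bibitem{Ko} L. V. Kovalev, \emph{Quasiconformal geometry of monotone mappings}, J. Lond. Math. Soc. (2) \textbf{75} (2007), 391--408.

\bibitem{KO} L. V. Kovalev and J. Onninen, \emph{Variation of quasiconformal mappings on lines}, arXiv:0901.1400.

\bibitem{Or} D. Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal. \textbf{11} (1962), 40--49.

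\bibitem{RSY} V. Ryazanov, U. Srebro, and E. Yakubov, \emph{Integral conditions in the theory of the Beltrami equations}, arXiv:1001.2821.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
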